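# A short proof that solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Maker-Breaker game on a hypergraph $(X,\mathcal F)$, two players alternately claim elements of $X$. Maker, who starts, wants to own a whole hyperedge, and Breaker wants to stop her.

Koepke proved in 2025 that deciding the winner is PSPACE-complete on 5-uniform hypergraphs, and Galliot then extended this to 4-uniform hypergraphs. Both proofs start from a restricted form of Generalized Geography, build a gadget for each class of vertex, and analyze the deviations from the intended play gadget by gadget.

We give a much shorter proof of both theorems by reducing directly from quantified Boolean formulas. The construction has three kinds of hyperedges, and one pairing, read off from a rooted tree, refutes every attempt by Maker to play out of order.

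## 1 Introduction

Let $X$ be a finite set and let $\mathcal F$ be a family of subsets of $X$. The hypergraph $(X,\mathcal F)$ has **rank** $\max_{F\in\mathcal F}|F|$, and it is **$k$-uniform** if all members of $\mathcal F$ have size $k$. Borrowing the vocabulary of [1], we call the elements of $X$ **squares** and the members of $\mathcal F$ **winning combinations**, or just combinations.

In the **Maker-Breaker game** on $(X,\mathcal F)$, Maker and Breaker alternately **claim** an unclaimed square until none is left, with Maker moving first. Maker wins if she owns every square of some combination. Otherwise, Breaker wins. A combination is **broken** once Breaker owns one of its squares. If Maker owns all of a combination except for one unclaimed square, Breaker is **forced** to claim that square, since he loses otherwise.

A **pairing** is a collection of disjoint two-element sets of squares, called **pairs**. It **covers** the squares that lie in its pairs, and it **blocks** the combinations that contain one of its pairs. We use the following folklore principle.

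**Pairing principle.**

> Suppose that it is Maker's turn, that she owns no square covered by a pairing $\Pi$, and that every combination is broken or blocked by $\Pi$. Then Breaker has a winning strategy.

Indeed, whenever Maker claims a covered square whose partner is unclaimed, Breaker claims the partner. At all other times he plays arbitrarily. Maker then never owns a whole pair.

Deciding the winner was shown to be PSPACE-complete for rank 11 by Schaefer [2], for 6-uniform hypergraphs by Rahman and Watson [3], for 5-uniform hypergraphs by Koepke [1], and for 4-uniform hypergraphs by Galliot [4]. The last two are the closest works to this one. The theorems below are theirs, and our contribution is the proof. It replaces the six gadget classes of [1] and the seven of [4], together with their case analyses, by the three rules of Section 3 and by Lemma 3.

Several ingredients are not new. As in [1] and [4], Maker controls Breaker through threats, and Breaker punishes a deviation with one move followed by a pairing strategy. Representing a variable by two squares, one for each player, is standard; see for instance [5]. Maker's final attack runs along what Galliot, Gravier and Sivignon [6] call a *nunchaku*, and they also study the game on 3-uniform hyperforests, which appear in Lemma 3. The padding in Corollary 6 comes from [3].

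## 2 Quantified Boolean Formulas

We consider formulas

$$\Phi = Q_1x_1\,\cdots\,Q_nx_n\;(K_{n+1}\wedge\dots\wedge K_N),\qquad 1\le n<N.$$

Here, each $Q_j$ is $\exists$ or $\forall$, and each clause $K_j$ is a disjunction of literals from $x_1,\bar x_1,\dots,x_n,\bar x_n$. The only result we take from the literature is the classical theorem of Stockmeyer and Meyer [7].

**Lemma 1.**

> Deciding whether such a formula $\Phi$ is true is PSPACE-complete.

Once $x_1,\dots,x_i$ have received values, the **remaining formula** is obtained by substituting these values and dropping the first $i$ quantifiers. For $i<n$, the meaning of the quantifiers gives us two facts.

- If the remaining formula is true, some value of $x_{i+1}$ keeps it true. If $x_{i+1}$ is universal, both values do.
- If the remaining formula is false, some value of $x_{i+1}$ keeps it false. If $x_{i+1}$ is existential, both values do.

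**Notation.**

> We treat clauses as sets of literals. For $1\le j\le n$, we let $K_j:=\{x_j,\bar x_j\}$, so that $K_j$ is defined for all $1\le j\le N$. A literal is **existential** if its variable is.

## 3 Constructing the associated Maker-Breaker game

The hypergraph $H(\Phi)$ has **levels** $j=1,\dots,N$. The squares of level $j$ are $g_j,r_j,c_j,d_j$ and, if $j\le n$, the literals $x_j$ and $\bar x_j$. We call $g_j$ a **gate**. The winning combinations of level $j$ are given by three rules.

1. If $j\le n$, there is one **variable combination**:
$$\{x_j,\bar x_j\}\ \text{ if } Q_j=\exists,\qquad\qquad \{g_j,x_j,\bar x_j\}\ \text{ if } Q_j=\forall.$$

2. For each literal $\ell\in K_j$, there is a **clause combination**
$$\{g_{j-1},g_j,r_j,\ell\}.$$

3. There is one **link combination**
$$\{g_j,c_{j-1},d_j,c_j\}.$$

At the two ends, the symbols $g_0$, $c_0$ and $c_N$ are omitted. They are not squares, and we leave them out of every set in which they would appear.

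All combinations have between two and four squares. We call the variable combinations $\{x_j,\bar x_j\}$ **existential**. Every other combination of level $j$ contains the gate $g_j$.

**Example.**

> For $\Phi=\exists x_1\forall x_2\,(x_1\vee x_2)$, we have $N=3$ and the following combinations.
>
> | Level | Variable | Clause | Link |
> |---|---|---|---|
> | 1 | $\{x_1,\bar x_1\}$ | $\{g_1,r_1,x_1\}$, $\{g_1,r_1,\bar x_1\}$ | $\{g_1,d_1,c_1\}$ |
> | 2 | $\{g_2,x_2,\bar x_2\}$ | $\{g_1,g_2,r_2,x_2\}$, $\{g_1,g_2,r_2,\bar x_2\}$ | $\{g_2,c_1,d_2,c_2\}$ |
> | 3 | none | $\{g_2,g_3,r_3,x_1\}$, $\{g_2,g_3,r_3,x_2\}$ | $\{g_3,c_2,d_3\}$ |

The idea is that Maker collects the true literals and all of the gates, and then wins on the links. She has to claim the gates in order and with a threat each time, because a single free move lets Breaker cut the chain of links. The gate of a clause of $\Phi$ comes with a threat only if Maker owns a literal of that clause.

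## 4 Regular Play

In **regular play**, Maker goes through the levels in increasing order. We show that Breaker cannot stop her if $\Phi$ is true.

**Theorem 2.**

> If $\Phi$ is true, Maker has a winning strategy on $H(\Phi)$.

**Proof.** Maker plays one round for each level $j=1,\dots,N$. In round $j$, she claims $g_j$, and only squares among $g_j,r_j,x_j,\bar x_j$ are claimed by either player. If $j\le n$, she also gives $x_j$ a value that keeps the remaining formula true, and she claims the true literal. Each round begins with her move.

*Case 1: $j\le n$ and $x_j$ is existential.* Maker picks a value that keeps the remaining formula true and claims the true literal. The variable combination forces Breaker to claim the other literal. She then claims $g_j$, and a clause combination forces him to claim $r_j$.

*Case 2: $j\le n$ and $x_j$ is universal.* Maker claims $g_j$. Now any two of the squares $x_j,\bar x_j,r_j$ would complete a combination for her. Breaker must claim one of the three, since otherwise she gets two of them with her next two moves. At least one literal of $x_j$ is still unclaimed. Maker claims such a literal and declares it true, which keeps the remaining formula true. Breaker is forced to claim the last of the three squares.

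*Case 3: $j>n$.* The chosen values satisfy all clauses, so Maker owns a literal of $K_j$. She claims $g_j$, and Breaker is forced to claim $r_j$.

After round $N$, Maker owns all gates and it is her turn. The other squares of the link combinations are all unclaimed, and they form the sets

$$\{d_1,c_1\},\ \{c_1,d_2,c_2\},\ \dots,\ \{c_{N-2},d_{N-1},c_{N-1}\},\ \{c_{N-1},d_N\}.$$

Maker claims $c_1,\dots,c_{N-1}$ in this order. Each $c_j$ forces Breaker to claim $d_j$. After the last of these exchanges, she claims $d_N$ and wins. □

## 5 Irregular Play

Maker is not obliged to play regularly, so Breaker needs an answer to arbitrary moves. The key fact is that the levels above $j$ can be blocked even if Maker is given one square of her choice.

**Notation.**

> For $1\le j\le N$, let $Y_j$ consist of $g_j$, $c_j$, and all squares of level greater than $j$ that are not existential literals.

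**Lemma 3.**

> Let $1\le j\le N$ and let $v$ be any square. There is a pairing that covers only squares of $Y_j\setminus\{v\}$ and blocks every non-existential combination of level greater than $j$.

**Proof.** There is nothing to block if $j=N$, so let $j<N$. Consider the following sequence of distinct squares, which climbs the gates and returns along the links:

$$g_j,\ r_{j+1},\ g_{j+1},\ \dots,\ r_N,\ g_N,\ d_N,\ c_{N-1},\ \dots,\ d_{j+1},\ c_j.$$

Cut it into a path of triples in which consecutive triples share one square:

$$\{g_{i-1},r_i,g_i\}\ \ (j<i\le N),\qquad \{g_N,d_N,c_{N-1}\},\qquad \{c_i,d_i,c_{i-1}\}\ \ (j<i<N).$$

For each universal variable $x_i$ with $i>j$, add the triple $\{g_i,x_i,\bar x_i\}$. It is attached to the path at $g_i$ and shares no other square with any triple. All of these triples lie in $Y_j$, and each combination that we need to block contains one of them.

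The graph that joins each triple to its three squares is a tree. Root it at $v$, or at an arbitrary square if $v$ does not occur in it. Each triple then has one parent and two children, and we let the two children form a pair. The pairs are disjoint because no square has two parents. They avoid $v$ because the root has no parent. □

**Theorem 4.**

> If $\Phi$ is false, Breaker has a winning strategy on $H(\Phi)$.

**Proof.** Breaker plays in phases $j=1,2,\dots$ and keeps a pairing $\Pi$ of unclaimed squares. He ensures that the following invariants hold whenever it is Maker's turn in phase $j$.

> 1. All combinations of level less than $j$, and all existential combinations, are broken or blocked by $\Pi$.
> 2. Every square that is claimed or covered by $\Pi$ has level less than $j$ or is an existential literal.
> 3. Each variable $x_i$ with $i<j$ has a value, and Breaker owns its false literal. The remaining formula is false.

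They hold at the start of phase 1 if we let $\Pi$ be the set of existential combinations.

Whenever Maker claims a covered square, Breaker claims its partner and deletes the pair from $\Pi$. This preserves the invariants. Eventually, Maker claims a square $v$ that is not covered, and this ends phase $j$. By invariant 2, the squares $g_j,r_j,c_j,d_j$ were unclaimed and uncovered before that move. There are three cases.

*Case 1: $v\ne g_j$.* Breaker claims $g_j$. This breaks all non-existential combinations of level $j$.

*Case 2: $v=g_j$, $j>n$, and the clause $K_j$ is false.* Breaker owns all literals of $K_j$, so the clause combinations of level $j$ are already broken. He claims $d_j$, which breaks the link combination.

In both of these cases, all combinations of level at most $j$ and all existential combinations are now broken or blocked by $\Pi$. Let $\Pi'$ be the pairing that Lemma 3 provides for $j$ and $v$. It blocks all other combinations. By invariant 2, $\Pi$ covers no square of $Y_j$, and Maker owns no square of $Y_j\setminus\{v\}$. Hence, $\Pi\cup\Pi'$ is a pairing that covers none of Maker's squares, and Breaker wins by the pairing principle.

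*Case 3: $v=g_j$, and either $j\le n$ or $K_j$ is true.* We first note that $j<N$. This is clear if $j\le n$. If $j>n$, some clause is false by invariant 3. It is not $K_j$, and it is not an earlier clause, because the phase of that clause would have ended in Case 1 or 2. So it is a later clause.

In particular, $c_j$ exists. Breaker adds $\{c_j,d_j\}$ to $\Pi$, which blocks the link combination of level $j$. He deals with the other combinations of level $j$ as follows.

- If $j>n$, he claims $r_j$, which breaks the clause combinations.

- If $j\le n$ and he already owns a literal of $x_j$, the variable combination is broken, and $x_j$ is existential by invariant 2. He declares this literal false, which keeps the remaining formula false. Again, he claims $r_j$.

- If $j\le n$ and he owns neither literal of $x_j$, both are unclaimed. This follows from invariant 1 if $x_j$ is existential and from invariant 2 if it is universal. He picks a value of $x_j$ that keeps the remaining formula false and claims the false literal. This breaks the variable combination and one of the two clause combinations. He deletes $\{x_j,\bar x_j\}$ from $\Pi$ if it is there. He then adds $\{r_j,\ell\}$ to $\Pi$, where $\ell$ is the true literal, which blocks the other clause combination.

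All combinations of level $j$ are now broken or blocked, and only squares of level $j$ have been newly claimed or covered. Thus, the invariants hold for phase $j+1$.

Since Case 3 requires $j<N$, some phase ends in Case 1 or 2, and Breaker wins. □

## 6 PSPACE-completeness

**Theorem 5.**

> Deciding whether Maker has a winning strategy is PSPACE-complete on hypergraphs of rank at most 4.

**Proof.** A game lasts $|X|$ moves, so a depth-first search of the game tree finds the winner in polynomial space. The hypergraph $H(\Phi)$ has rank at most 4 and can be written down in polynomial time. By Theorems 2 and 4, Maker has a winning strategy on it exactly when $\Phi$ is true. Hardness now follows from Lemma 1. □

**Corollary 6.**

> For every fixed $k\ge4$, and in particular for $k=5$, deciding whether Maker has a winning strategy is PSPACE-complete on $k$-uniform hypergraphs, and hence on hypergraphs of rank $k$.

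**Proof.** Given a combination $F$, add two new squares $y,z$ and replace $F$ by $F\cup\{y\}$ and $F\cup\{z\}$. This does not change the winner. The player who wins the old game follows their old strategy, except that they answer $y$ with $z$ and $z$ with $y$. If only $y$ and $z$ are left on their turn, they claim either one. Maker ends up with exactly one of $y$ and $z$, so she completes one of the two new combinations exactly when she completes $F$.

Apply this step to $H(\Phi)$ until all combinations have size $k$. Each original combination turns into at most $2^{k-2}$ new ones, so the reduction remains polynomial. Membership in PSPACE holds as in Theorem 5. □

## 7 Conclusion

We have obtained Koepke's theorem on 5-uniform hypergraphs, and Galliot's strengthening to 4-uniform hypergraphs, from one direct reduction. Games of rank 3 can be solved in polynomial time [6], so the bound 4 cannot be lowered unless $\mathrm{P}=\mathrm{PSPACE}$.

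The longer construction in [4] gives more, including hardness for 4-uniform Maker-Maker games and for the vertex-$C_4$-game on graphs. We have not reproved these results. Do they also admit proofs as short as the one given here?
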